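\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\cohproj}{\operatorname{cohproj}}
\newcommand{\Proj}{\operatorname{Proj}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rems}{Remarks}

\title{Noncommutative $\Proj$ and graphs of homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Polishchuk's theorem that a coherent sequence in an
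abelian category $\CC$ has a coherent $\Z$-algebra $A$ and determines an
equivalence $\CC/\CC_0\simeq\cohproj A$. No functor in the opposite direction
is constructed. Instead, we use the fact that finitely generated modules of
sections come from subobjects, and apply it to a module of relations and to
the graph of a homomorphism.
\end{abstract}

\maketitle

\centerline{\sc Introduction}

\bigskip

The purpose of this note is to simplify the proof of Theorem 2.4 of \cite{P},
which extends the theorems of Serre \cite{S} and of Artin and Zhang \cite{AZ}
to non-Noetherian categories. The theorem starts from a {\it coherent
sequence} $(E_i)$ in an abelian category $\CC$, the basic example being the
powers of an ample line bundle. Morphisms between the $E_i$ form a
$\Z$-algebra $A$, and each object $X$ has a module of sections
$\Ga_*X=\oplus_i\Hom(E_i,X)$. The assertion is that $A$ is coherent and that
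truncated sections identify $\CC/\CC_0$ with the category $\cohproj A$ of
coherent modules taken modulo finite-dimensional ones. Here $\CC_0$ consists
of the objects with no sections in degrees $i\ll0$; for an ample sequence it
is zero.

The proof in \cite{P} follows the pattern of \cite{S} and \cite{AV}. One
constructs a partial left adjoint $\Ga^*$ of $\Ga_*$, shows by a diagram chase
that the unit becomes invertible in $\cohproj A$, descends $\Ga^*$ to the
quotient categories, and treats the counit using presentations of objects by
sums of the $E_i$. The versions in \cite[Thm.~2.3]{N} and \cite[Thm.~2.3]{CN}
rest on this proof. There are other approaches to closely related statements.
De Deken and Lowen \cite{DL} treat Grothendieck categories by means of a
topology on the $\Z$-algebra. Krause \cite{K} obtains a necessary and
sufficient criterion for graded rings, assumed to be coherent, by studying the
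left adjoint through a relative form of Auslander's formula. Ryder \cite{R}
extends the ample case to directed index sets and proves a converse, using
torsion theory, the condition $\chi_1$ and resolutions by sums of the $E_i$.

Our argument uses only the functor of sections. A finite set of sections of
$X$ is a morphism $\phi:\oplus_jE_{i_j}\to X$, and in low degrees the
submodule they generate is $\Ga_*(\im\phi)$. So {\it every finitely generated
submodule of $\Ga_*X$ comes, in low degrees, from a subobject of $X$}. Applied
to the relations of a coherent module, this gives essential surjectivity.
Applied to the graph of a homomorphism, it gives fullness. Faithfulness is a
formal consequence of exactness. Thus all four steps involving $\Ga^*$
disappear, and neither resolutions in $\CC$ nor a theorem of Auslander or
Gabriel--Popescu type take their place. The non-ample case requires no extra
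work. The only result we quote is the construction of the quotient of an
abelian category by a Serre subcategory.

The ingredients are not new. Finite generation of truncated sections and the
computation of relations through $\ker\phi$ are taken from
\cite[Lem.~2.1, Prop.~2.3]{P}; we reprove them, in a form that gives the
coherence of $A$ without using extensions of coherent modules. Subobjects
generated by sections occur in the proofs of the Noetherian property in
\cite{AV} and \cite{AZ}. Constructing a morphism from its graph is a classical
device, used for instance by Tate for $p$-divisible groups \cite[\S4.2]{T}.
What we contribute is the observation that these ingredients already prove the
whole theorem.

\medskip

{\it Conventions}. We fix a field $k$ and keep the notation and indexing of
\cite{P}. In particular, modules are graded right modules, and the action of
the algebra does not raise degrees.

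\section{Preliminaries on coherent modules}

This section collects the standard material needed to state the theorem.

A {\it $\Z$-algebra} is an associative $k$-algebra $A=\oplus_{i\le j}A_{ij}$
with products $A_{jl}\otimes A_{ij}\to A_{il}$, all other products being zero,
where $A_{ii}=ke_i$ and the $e_i$ are local units. We require
$\dim A_{ij}<\infty$. An $A$-{\it module} is a graded space $M=\oplus_iM_i$
with a unital action $M_j\otimes A_{ij}\to M_i$. Its truncations
$M_{\le n}=\oplus_{i\le n}M_i$ are submodules. Set
$$P_j=\oplus_{i\le j}A_{ij},\qquad S_j=P_j/(P_j)_{\le j-1}.$$
Evaluation at $e_j$ gives $\Hom(P_j,M)=M_j$, so $P_j$ is projective. We write
$\PP$ for the class of finite direct sums of the $P_j$. Their quotients are
the {\it finitely generated} modules. We will use the following remark twice:
\begin{itemize}
\item[$(*)$] if $\dim M/M_{\le n}<\infty$ and $M_{\le n}$ is contained in a
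finitely generated submodule of $M$, then $M$ is finitely generated.
\end{itemize}
To see this, add bases of the spaces $M_i$, $i>n$, to the generators of the
submodule.

\begin{defi}
A finitely generated module $M$ is {\it coherent} if all homomorphisms
$P\to M$ with $P\in\PP$ have finitely generated kernels. The algebra $A$ is
{\it coherent} if $P_j$ and $S_j$ are coherent for all $j$.
\end{defi}

The next fact goes back to \cite{S}. It is needed only to define
$\cohproj A$, and we include the proof for completeness.

\begin{lem}
Kernels, cokernels and finite direct sums of coherent modules are coherent.
Hence coherent modules form an abelian category $\coh A$.
\end{lem}

\begin{proof}
Let $g:M\to N$ be a homomorphism of coherent modules and let $p:P\to M$ be a
surjection; below $P,Q,Q'\in\PP$. Then $\ker g=p(\ker gp)$ is a finitely
generated submodule of $M$, hence coherent. A homomorphism $Q\to\coker g$
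lifts to $q:Q\to N$, and its kernel is the projection to $Q$ of the finitely
generated kernel of $(gp,q):P\oplus Q\to N$. Finally, the kernel of
$(a,b):Q\to M\oplus N$ is $r(\ker br)$, where $r:Q'\to\ker a$ is a surjection.
\end{proof}

Recall from \cite[III.1]{G} the quotient $\BB/\TT$ of an abelian category by a
Serre subcategory. It has the same objects as $\BB$, and
$$\Hom_{\BB/\TT}(M,N)=\varinjlim\Hom_{\BB}(M',N/N'),$$
the limit being over subobjects with $M/M'\in\TT$ and $N'\in\TT$. This
category is abelian, and the projection $\pi:\BB\to\BB/\TT$ is exact and kills
precisely the objects of $\TT$. An exact functor from $\BB$ to an abelian
category that kills $\TT$ induces an exact functor on $\BB/\TT$.

For a coherent algebra $A$, the category $\cohproj A$ is the quotient of
$\coh A$ by its subcategory of finite-dimensional modules.

\section{Submodules of sections and the equivalence of categories}

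Let $\EE=(E_i,\ i\in\Z)$ be a sequence of objects in a $k$-linear abelian
category $\CC$, such that $\dim\Hom(E_i,X)<\infty$ for all $i$ and all
$X\in\CC$. Its $\Z$-algebra $A=A(\EE)$ has components $A_{ij}=\Hom(E_i,E_j)$
for $i<j$ and $A_{ii}=k$, with composition as the product. Composition also
makes
$$\Ga_*X=\oplus_{i\in\Z}\Hom(E_i,X)\qquad\text{and}\qquad
\Ga_{\le n}X=(\Ga_*X)_{\le n}$$
into $A$-modules. These functors are left exact, so for a subobject
$Y\subset X$ we regard $\Ga_*Y$ as a submodule of $\Ga_*X$. Let
$\CC_0\subset\CC$ be the full subcategory of objects $X$ with $\Ga_{\le n}X=0$
for some $n$.

\begin{defi}[\cite{P}]
The sequence $\EE$ is {\it coherent} if it has the following two properties.
\begin{itemize}
\item[(P)] For each epimorphism $X\to Y$, the map
$\Hom(E_i,X)\to\Hom(E_i,Y)$ is onto for $i\ll0$.
\item[(C)] For each $X\in\CC$ and $m\in\Z$ there are $i_1,\dots,i_s\le m$ such
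that the composition map
$\oplus_j\Hom(E_{i_j},X)\otimes\Hom(E_i,E_{i_j})\to\Hom(E_i,X)$
is onto for $i\ll0$.
\end{itemize}
It is {\it ample} if in addition $\CC_0=0$.
\end{defi}

Assume from now on that $\EE$ is coherent. For $P=\oplus_jP_{i_j}\in\PP$ put
$E_P=\oplus_jE_{i_j}$, and let $\iota:P\to\Ga_*E_P$ send the $j$th generator
to the $j$th inclusion $E_{i_j}\to E_P$. By the definition of $A$, the map
$\iota$ is bijective in degrees smaller than all the $i_j$.

\begin{lem}\label{mainlem}
Let $X$ be an object of $\CC$.

\noindent
{\rm(i)} The module $\Ga_{\le m}X$ is finitely generated for every $m$.

\noindent
{\rm(ii)} For every homomorphism $f:P\to\Ga_*X$ with $P\in\PP$ there is an
object $K$ such that $(\ker f)_{\le n}\simeq\Ga_{\le n}K$ for $n\ll0$.

\noindent
{\rm(iii)} For every finitely generated submodule $N\subset\Ga_*X$ there is a
subobject $Y\subset X$ such that $N_{\le n}=\Ga_{\le n}Y$ for $n\ll0$.
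\end{lem}

\begin{proof}
(i) By (C), the submodule of $\Ga_{\le m}X$ generated by the
finite-dimensional spaces $\Hom(E_{i_j},X)$ contains $\Ga_{\le n}X$ for
$n\ll0$. Now apply $(*)$.

\noindent
(ii) The images under $f$ of the generators of $P$ are the components of a
morphism $\phi:E_P\to X$, and $f=\Ga_*(\phi)\circ\iota$. Since $\Ga_*$ is left
exact and $\iota$ is bijective in low degrees, we can take $K=\ker\phi$.

\noindent
(iii) Write $N=\im f$ with $f$ and $\phi$ as above, and take $Y=\im\phi$. In
low degrees $N$ is the image of $\Ga_*E_P\to\Ga_*Y$, and in low degrees this
map is onto by (P).
\end{proof}

\begin{prop}\label{cohprop}
All the modules $\Ga_{\le m}X$, $P_j$ and $S_j$ are coherent. In particular,
$A$ is a coherent $\Z$-algebra.
\end{prop}

\begin{proof}
Each of these modules $M$ is finitely generated and has a homomorphism $g$ to
a module of sections that is injective in low degrees, namely
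$$\Ga_{\le m}X\hookrightarrow\Ga_*X,\qquad \iota:P_j\to\Ga_*E_j,\qquad
S_j\to\Ga_*0.$$
Let $h:P\to M$ be a homomorphism with $P\in\PP$. For $n\ll0$ the module
$(\ker h)_{\le n}=(\ker gh)_{\le n}$ is finitely generated by parts (ii) and
(i) of Lemma \ref{mainlem}. As $\dim P/P_{\le n}<\infty$, it follows from
$(*)$ that $\ker h$ is finitely generated.
\end{proof}

We now come to Theorem 2.4 of \cite{P}.

\begin{thm}\label{mainthm}
For a coherent sequence $\EE$ with $\Z$-algebra $A$, the subcategory $\CC_0$
is a Serre subcategory, and truncated sections induce an equivalence
$$\Phi:\CC/\CC_0\to\cohproj A.$$
For an ample sequence this is an equivalence $\CC\simeq\cohproj A$.
\end{thm}

\begin{proof}
By Proposition \ref{cohprop} we have functors
$\pi\Ga_{\le n}:\CC\to\cohproj A$. The inclusions between truncations have
finite-dimensional cokernels, so they identify all these functors with a
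single functor $F$. By (P), any given short exact sequence stays exact under
$\Ga_{\le n}$ for $n\ll0$, so $F$ is exact. The objects killed by $F$ are
exactly those of $\CC_0$. Hence $\CC_0$ is a Serre subcategory, and $F$
induces an exact functor $\Phi$ on $\CC/\CC_0$ that kills no non-zero object.
Applying this to the image, the kernel and the cokernel of a morphism, we see
that $\Phi$ is faithful and reflects isomorphisms.

\smallskip

{\it $\Phi$ is essentially surjective.} Write a coherent module as $M=P/R$
with $P\in\PP$ and $R$ finitely generated. Lemma \ref{mainlem}(iii), applied
to $\iota(R)\subset\Ga_*E_P$, gives a subobject $Y\subset E_P$ such that for
$n\ll0$
$$M_{\le n}\simeq\Ga_{\le n}E_P/\Ga_{\le n}Y\simeq\Ga_{\le n}(E_P/Y),$$
where the second isomorphism comes from (P). Since $\dim M/M_{\le n}<\infty$,
we get $\pi M\simeq\Phi(E_P/Y)$.

\smallskip

{\it $\Phi$ is full.} A morphism $\alpha:\Phi X\to\Phi X'$ is represented by a
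homomorphism from a submodule of finite codimension in $\Ga_{\le0}X$ to a
quotient of $\Ga_{\le0}X'$ by a finite-dimensional submodule. Restricting it
to low degrees, we get $\alpha=\pi(u)$ for some $n$ and some
$u:\Ga_{\le n}X\to\Ga_{\le n}X'$. The graph
$$G=\{(x,u(x)):x\in\Ga_{\le n}X\}\subset\Ga_*(X\oplus X')$$
is isomorphic to $\Ga_{\le n}X$, hence finitely generated. By Lemma
\ref{mainlem}(iii), after decreasing $n$ and restricting $u$ we have
$G=\Ga_{\le n}Z$ for a subobject $Z\subset X\oplus X'$. Let $p:Z\to X$ and
$q:Z\to X'$ be the projections. Since $G$ is the graph of $u$, the map
$\Ga_{\le n}p$ is bijective and $\Ga_{\le n}q=u\circ\Ga_{\le n}p$. Therefore
$\Phi(p)$ is invertible, so $p$ is invertible in $\CC/\CC_0$, and
$\alpha=\Phi(qp^{-1})$.
\end{proof}

\begin{rems}
1. The functor $\Phi$ is the same as in \cite{P}, so we recover the same
equivalence.

\noindent
2. Fullness does not follow from the other properties of $\Phi$. For example,
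complexification of real vector spaces is exact, faithful and essentially
surjective, but not full (see also \cite[Appendix A]{BL}). What fails there is
the analogue of Lemma \ref{mainlem}(iii): a complex subspace need not be
defined over the reals.

\noindent
3. The graph supplies the denominators needed in the non-ample case. Let $\CC$
be the category of finitely generated graded $k[x]$-modules and
$E_i=k[x](i)$. Then $\Hom_{\CC}(E_0,E_{-1})=0$, while division by $x$ is a
non-zero homomorphism $\Ga_{\le-1}E_0\to\Ga_{\le-1}E_{-1}$. Its graph comes
from $Z=\{(xa,a)\}\subset E_0\oplus E_{-1}$, and $p:Z\to E_0$ is injective
with cokernel $k\in\CC_0$.
\end{rems}

\end{document}
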